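\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Complex}{\mathbb C}
\newcommand{\Real}{\mathbb R}
\newcommand{\ddbar}{\overline\partial}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[CR sections of semi-positive line bundles]{A short proof of the existence of CR sections for high powers of semi-positive generalized Sasakian CR line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
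\subjclass[2020]{32V20, 32V30, 32W10, 47B10}

\begin{abstract}
Let $L$ be a rigid generalized Sasakian CR line bundle over a compact generalized Sasakian CR manifold of dimension $2n-1$, $n\geq2$. Hsiao proved that $L$ is big if it is semi-positive, positive at one point, and the Levi form satisfies conditions $Y(0)$ and $Y(1)$. We give a short proof based on a trace inequality for an elliptic operator that commutes with $\ddbar_b$. The proof needs no kernel asymptotics and no hypothesis on the Levi form.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction and statement of the main results}

Let $X$ be a compact CR manifold of dimension $2n-1$, $n\geq2$. If its Levi form is indefinite, $X$ may carry very few CR functions. One then looks for CR sections of the powers of a CR line bundle $L$, and the first question is whether $L$ is \emph{big}, that is, whether $\dim H^0_b(X,L^k)\geq ck^n$ for some $c>0$ and all large $k$. On a compact complex manifold, a semi-positive line bundle that is positive at one point is big. This is the Grauert--Riemenschneider conjecture, proved by Siu~\cite{Siu} and generalized by Demailly's Morse inequalities~\cite{De}.

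Hsiao and Marinescu~\cite{HM} proved Morse inequalities on CR manifolds. These involve a term of unfavourable sign which need not vanish even if $L$ is positive. Hsiao~\cite{Hs} overcame this difficulty when $X$ has a transversal CR vector field $T$ and $L$ is rigid (Theorem~\ref{t-hsiao} below). His proof cuts off the high frequencies of $T$ and studies the resulting Szeg\H{o} kernels by scaling, subelliptic estimates and Fourier analysis on the Heisenberg group.

The closest later results use a $T$-invariant Hermitian metric on $X$. Hsiao and Li~\cite{HL} treated the case where $T$ generates a circle action. Herrmann, Hsiao and Li~\cite{HHL} treated line bundles that are positive everywhere, whose curvature provides an invariant metric. Hsiao and Zhu~\cite{HZ} derived Morse inequalities from heat kernel asymptotics for any $T$ that preserves a metric. These works need no condition on the Levi form. They rely on the spectral decomposition of the self-adjoint operator $-iT$, and the hypotheses of Hsiao's theorem do not include a metric that makes this operator self-adjoint.

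In this paper we prove Hsiao's theorem without an invariant metric and without computing any kernel. We quote only the existence of canonical coordinates, the basic theory of elliptic operators on compact manifolds, and the classical facts on trace ideals in Theorem~\ref{t-ideals}. In particular, we use neither Siu's theorem nor any Morse inequality.

\subsection{Some standard notations}

We write $T^{1,0}X$ for the CR structure, $T^{0,1}X$ for its conjugate, and $HX$ for the real part of $T^{1,0}X\oplus T^{0,1}X$. The space of smooth $(0,q)$ forms with values in $L^k$ is $\Omega^{0,q}(X,L^k)$, and $H^0_b(X,L^k)$ is the kernel of $\ddbar_b$ on $\Omega^{0,0}(X,L^k)$. For a compact operator $K$ with singular values $s_j$, we put $\norm{K}_p=(\sum_js_j^p)^{1/p}$. The operator norm is $\norm{K}$.

\subsection{Generalized Sasakian CR manifolds and line bundles}

We recall the setting of \cite[Section 1.2]{Hs}. The manifold $X$ is \emph{generalized Sasakian} if it has a real vector field $T$ such that
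\[
\Complex TX=T^{1,0}X\oplus T^{0,1}X\oplus\Complex T,\qquad
[T,C^\infty(X,T^{1,0}X)]\subset C^\infty(X,T^{1,0}X).
\]
Giving $T$ amounts to giving a complex structure $J$ on $X\times\Real$ that extends the CR structure, with $T=J\frac{\pr}{\pr t}$. A \emph{generalized Sasakian CR line bundle} $L$ comes with local frames whose transition functions $g$ satisfy $\ddbar_bg=0$ and $Tg=0$. We call these frames, and their multiples by such functions, \emph{rigid frames}. A Hermitian metric $h^L$ has local weights $\phi$ defined by $\abs{s}^2_{h^L}=e^{-\phi}$, where $s$ is a rigid frame. Its curvature is the Hermitian form
\begin{equation}\label{e-curv}
M^\phi(U,\ol V)=\tfrac12\,d(\ddbar_b\phi-\pr_b\phi)(U,\ol V),\qquad U,V\in T^{1,0}X.
\end{equation}

\begin{defn}
The bundle $(L,h^L)$ is \emph{rigid} if $T\phi=\beta$ on $X$ for some constant $\beta\in\Real$. The metric $h^L$ is \emph{positive} at $x$ if $M^\phi_x>0$. It is \emph{semi-positive} if there is $\delta>0$ such that $M^\phi_x+2t\mathcal L_x\geq0$ for all $x\in X$ and $\abs t\leq\delta$, where $\mathcal L$ is the Levi form.
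\end{defn}

\subsection{The main results}

The following is \cite[Theorem 1.15]{Hs}. In it, $Y(0)$ and $Y(1)$ are Kohn's conditions on the signs of the eigenvalues of $\mathcal L$.

\begin{thm}[Hsiao]\label{t-hsiao}
Let $(L,h^L)$ be a rigid generalized Sasakian CR line bundle over a compact generalized Sasakian CR manifold $X$ of dimension $2n-1$, $n\geq2$. If $h^L$ is semi-positive and positive at some point, and if $Y(0)$ and $Y(1)$ hold everywhere, then $L$ is big.
\end{thm}

Semi-positivity implies $M^\phi\geq0$, by taking $t=0$. So Theorem~\ref{t-hsiao} is contained in the next statement, which is the one we prove.

\begin{thm}\label{main}
Let $(L,h^L)$ be a rigid generalized Sasakian CR line bundle over a compact generalized Sasakian CR manifold $X$ of dimension $2n-1$, $n\geq2$. Suppose that $M^\phi_x\geq0$ for all $x\in X$ and that $M^\phi_{x_0}>0$ for some $x_0\in X$. Then there is $c>0$ such that, for all large $k$,
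\[\dim H^0_b(X,L^k)\geq ck^n.\]
\end{thm}

Without $Y(0)$, the dimension may be infinite.

\subsection{The outline of the proof of Theorem~\ref{main}}

Let $\Box^{(q)}_{b,k}$ be the Kohn Laplacian, and let $\sigma>0$ be small. The operators
\[
A_q=I+\sigma^{-2}\big(k^{-1}\Box^{(q)}_{b,k}-k^{-2}T^2\big),\qquad q=0,1,
\]
are elliptic and satisfy $\ddbar_bA_0=A_1\ddbar_b$, whatever the metric on $X$. They need not be self-adjoint. However, replacing $-T^2$ by $T^*T$ gives positive operators $\Delta_q$ with $A_q=(I+O(k^{-1}))\Delta_q$. Lidskii's theorem then yields
\[
\dim H^0_b(X,L^k)\geq\tfrac12\Tr\Delta_0^{-n}-\Tr\Delta_1^{-n}.
\]
Two rough eigenvalue counts finish the proof. Test sections near $x_0$ give $\Tr\Delta_0^{-n}\geq c\sigma k^n$. For the metric $M^\phi+\eps\omega$, where $\omega$ is a fixed metric, $(0,1)$ forms of low energy concentrate on a set of volume $O(\eps)$. This gives $\Tr\Delta_1^{-n}\leq(C\eps\sigma+C_\eps\sigma^{2n-1})k^n$. We choose first $\eps$ and then $\sigma$.

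Several of these ideas have earlier sources. The comparison of low eigenvalues in degrees $0$ and $1$ is Demailly's~\cite{De}. The idea of damping the high frequencies of $T$ compatibly with $\ddbar_b$, and then comparing traces, is Hsiao's~\cite{Hs}. The ellipticity of $\Box_b-T^2$ has been used, with invariant metrics, by Mendoza~\cite{Me} and by Hsiao, Li and Marinescu~\cite{HLM}. The metric $M^\phi+\eps\omega$ is a familiar device in the study of semi-positive bundles. Lemma~\ref{l-bochner} is the usual Bochner--Kodaira computation, and Lemma~\ref{l-count} is a quantitative form of the Kolmogorov--Riesz compactness argument. What we add is the use of the non-self-adjoint operators $A_q$, which removes the need for an invariant metric and makes rough counts sufficient.

Section~\ref{s-coord} fixes frames and metrics, and Section~\ref{s-trace} proves the trace inequality. Sections~\ref{s-lower} and~\ref{s-upper} contain the two counts. We conclude in Section~\ref{s-proof} and give an example in Section~\ref{s-ex}.

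\section{Canonical coordinates and an adapted metric}\label{s-coord}

From now on, the hypotheses of Theorem~\ref{main} are in force.

\begin{thm}[{Baouendi--Rothschild--Treves \cite[Section I]{BRT}}]
Each point of $X$ is the origin of coordinates $(z,\theta)\in\Complex^{n-1}\times\Real$ in which $T=\frac{\pr}{\pr\theta}$ and $T^{1,0}X$ is spanned by
\[
Z_j=\frac{\pr}{\pr z_j}+i\frac{\pr\varphi}{\pr z_j}(z)\frac{\pr}{\pr\theta},\qquad j=1,\ldots,n-1,
\]
for a smooth real function $\varphi(z)$.
\end{thm}

In these \emph{canonical coordinates}, the functions $z_j$ and $w=\theta+i\varphi(z)$ are CR. The weight of a rigid frame $\tilde s$ has the form $\beta\theta+\phi_0(z)$. The CR frame $s=e^{\beta w/2}\tilde s$ therefore satisfies
\[\abs s^2_{h^L}=e^{-\phi_0(z)}.\]
We call such an $s$ a \emph{normal frame}. Since $Tw=1$ in every canonical chart, the transition functions between normal frames are CR and annihilated by $T$. In other words, they are holomorphic functions of $z$.

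It follows that $\nabla s=-\pr\phi_0\otimes s$ defines a global unitary connection on $L$, with curvature $\pr\ddbar\phi_0$. The form $\ddbar_b\theta-\pr_b\theta=-i\,d\varphi$ is closed, so \eqref{e-curv} gives
\begin{equation}\label{e-M}
M^\phi(U,\ol V)=(\pr\ddbar\phi_0)(U,\ol V).
\end{equation}

The bundle $T^{*0,1}X$ is the annihilator of $T^{1,0}X\oplus\Complex T$ and is spanned by the $d\ol z_j$. We let $T$ act on $\Omega^{0,q}(X,L^k)$ as the Lie derivative in normal frames. Thus
\[
T(s^kf\,d\ol z_J)=s^k\frac{\pr f}{\pr\theta}\,d\ol z_J,\qquad
\ddbar_b(s^kf\,d\ol z_J)=s^k\sum_j(\ol Z_jf)\,d\ol z_j\wedge d\ol z_J.
\]
This action is globally defined, and $T\ddbar_b=\ddbar_bT$.

Fix a Hermitian metric $\omega$ on $T^{1,0}X$. For $0<\eps\leq1$, give $T^{1,0}X$ the metric $M^\phi+\eps\omega$ and $T^{0,1}X$ the conjugate metric. Declare that $\abs T=1$ and that $T^{1,0}X$, $T^{0,1}X$ and $T$ are mutually orthogonal. All volumes, norms, adjoints and $L^2$ products $(\,\cdot\,|\,\cdot\,)$ below refer to this metric and to $h^L$.

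Positive constants denoted by $c$ or $C$ are independent of $\eps$, while $C_\eps$ may depend on $\eps$. None of them depends on $k$ or on the parameters $\sigma$ and $\lambda$ introduced below. The meaning of ``$k$ large'' may depend on $\eps$ and $\sigma$.

Let $0\leq\mu_1\leq\dots\leq\mu_{n-1}$ be the eigenvalues of $M^\phi$ with respect to $\omega$, and put
\[\Sigma=\set{x\in X;\ \mu_1(x)\leq\eps}.\]
In our metric the eigenvalues of $M^\phi$ are $\mu_j/(\mu_j+\eps)$, and the volume form is $\prod_j(\mu_j+\eps)$ times a fixed one. Hence
\begin{equation}\label{e-Sigma}
0\leq M^\phi\leq1\ \text{ on }X,\qquad M^\phi\geq\tfrac12\ \text{ on }X\setminus\Sigma,\qquad\vol\Sigma\leq C\eps.
\end{equation}

\section{The operators $A_0$ and $A_1$}\label{s-trace}

Let $\Box^{(q)}_{b,k}=\ddbar_b^{\,*}\ddbar_b+\ddbar_b\ddbar_b^{\,*}$ on $\Omega^{0,q}(X,L^k)$. For $\sigma>0$ and $q=0,1$, put
\begin{gather*}
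P_q=k^{-1}\Box^{(q)}_{b,k}+k^{-2}T^*T,\qquad \Delta_q=I+\sigma^{-2}P_q,\\
A_q=I+\sigma^{-2}\big(k^{-1}\Box^{(q)}_{b,k}-k^{-2}T^2\big).
\end{gather*}
The principal symbol of $\Box^{(q)}_{b,k}$ at a covector $\xi$ is the scalar $\frac12\abs{\xi|_{HX}}^2$, so these three operators are elliptic. We take the Sobolev space of order two as their domain. Then $P_q$ is self-adjoint and non-negative, with discrete spectrum and smooth eigenforms. We write
\[
N_q(\lambda)=\text{the number of eigenvalues of $P_q$ in $[0,\lambda^2]$, with multiplicity.}
\]
Since $2n>\dim X$, Weyl's law shows that $\norm{\Delta_q^{-1}}_n^n=\Tr\Delta_q^{-n}$ is finite.

We need the following classical facts; see \cite[Chapters 1--3]{Si}.

\begin{thm}\label{t-ideals}
Let $K,K_1,\ldots,K_n$ be compact operators on a Hilbert space with finite norm $\norm{\cdot}_n$, and let $G$ be bounded. Let $\kappa_j$ be the non-zero eigenvalues of $K$, repeated according to algebraic multiplicity. Then:
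\begin{enumerate}
\item[(i)] (H\"older) $\abs{\Tr(K_1\cdots K_n)}\leq\prod_j\norm{K_j}_n$ and $\norm{KG}_n\leq\norm K_n\norm G$;
\item[(ii)] (Weyl) $\sum_j\abs{\kappa_j}^n\leq\norm K_n^n$;
\item[(iii)] (Lidskii) $\Tr K^n=\sum_j\kappa_j^n$.
\end{enumerate}
\end{thm}

\begin{prop}\label{p-trace}
Fix $\eps$ and $\sigma$. For $k$ large,
\[\dim H^0_b(X,L^k)\geq\tfrac12\Tr\Delta_0^{-n}-\Tr\Delta_1^{-n}.\]
\end{prop}

\begin{proof}
Integrate by parts in $\theta$. Since $e^{-k\phi_0}$ does not depend on $\theta$, we get $T^*=-T+B_q$, where $B_q$ is a bundle map independent of $k$. Hence $A_q=\Delta_q-(\sigma k)^{-2}B_qT$. Moreover,
\[\norm{Tf}^2\leq(\sigma k)^2(\Delta_qf\,|\,f)\leq(\sigma k)^2\norm{\Delta_qf}^2.\]
So $A_q=(I-R_q)\Delta_q$ with $\norm{R_q}\leq C_\eps/(\sigma k)$. For $k$ large, $A_q$ is therefore invertible, and
\[
A_q^{-1}=\Delta_q^{-1}G_q,\qquad \gamma:=\max_{q=0,1}\norm{G_q-I}\to0\quad\text{as }k\to\infty.
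\]
Expand $(\Delta_0^{-1}+\Delta_0^{-1}(G_0-I))^n$ and apply (i) to every term except $\Delta_0^{-n}$. This gives
\begin{equation}\label{e-tr1}
\abs{\Tr A_0^{-n}}\geq\big(2-(1+\gamma)^n\big)\Tr\Delta_0^{-n}.
\end{equation}

For $\kappa\neq0$, let $E^q_\kappa$ be the generalized eigenspace of the compact operator $A_q^{-1}$ for $\kappa$. It is finite dimensional. By elliptic regularity, it consists of the smooth forms annihilated by some power of $A_q-\kappa^{-1}$. Since $\ddbar_b$ commutes with $T$ and with the Kohn Laplacian, we have $\ddbar_bA_0=A_1\ddbar_b$. Thus $\ddbar_b$ maps $E^0_\kappa$ into $E^1_\kappa$, and
\[
\dim E^0_\kappa\leq\dim\big(E^0_\kappa\cap H^0_b(X,L^k)\big)+\dim E^1_\kappa.
\]
The spaces $E^0_\kappa$ are linearly independent, and they vanish for $\abs\kappa>1+\gamma$. So (iii), (ii) and (i) give
\begin{equation}\label{e-tr2}
\begin{split}
\abs{\Tr A_0^{-n}}\leq\sum_\kappa\abs\kappa^n\dim E^0_\kappa
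&\leq(1+\gamma)^n\dim H^0_b(X,L^k)+\norm{A_1^{-1}}_n^n\\
&\leq(1+\gamma)^n\big(\dim H^0_b(X,L^k)+\Tr\Delta_1^{-n}\big).
\end{split}
\end{equation}
The proposition follows from \eqref{e-tr1} and \eqref{e-tr2}, because $\gamma\to0$.
\end{proof}

\section{A lower bound for $N_0(\sigma)$}\label{s-lower}

\begin{prop}\label{p-lower}
There are $c,\sigma_0>0$, independent of $\eps$, such that for $0<\sigma\leq\sigma_0$ and $k$ large,
\[N_0(\sigma)\geq c\sigma k^n.\]
\end{prop}

\begin{proof}
Take canonical coordinates centred at $x_0$ and a normal frame $s$. Change $z$ linearly and multiply $s$ by the exponential of a holomorphic quadratic polynomial. By \eqref{e-M}, we can arrange in this way that $\phi_0=\abs z^2+O(\abs z^3)$. For small $\rho>0$, put
\[
D=\set{\abs z<8\rho,\ \abs\theta<2\rho},\qquad D'=\set{\abs z<4\rho,\ \abs\theta<\rho}.
\]
Fix $\rho$ so that $M^\phi>0$ and $\frac12\abs z^2\leq\phi_0\leq2\abs z^2$ on $\ol D$. On $\ol D$ our metric is then comparable to the Euclidean one, uniformly in $\eps$. Fix $\sigma_0>0$ with $2\sigma_0\abs\varphi\leq\rho^2$ on $D$.

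Let $\abs\tau\leq\sigma_0k$ and $\Phi_\tau=k\phi_0+2\tau\varphi$. Then $\Phi_\tau\leq3k\rho^2$ for $\abs z<\rho$, and $\Phi_\tau\geq7k\rho^2$ for $4\rho\leq\abs z<8\rho$. Let $p(z)$ be a holomorphic polynomial of degree at most $k\rho^2/2$. Monomials are orthogonal on balls, so for Lebesgue measure
\[
\int_{\abs z<8\rho}\abs p^2\leq8^{k\rho^2+2n-2}\int_{\abs z<\rho}\abs p^2.
\]
Since $8<e^4$, we deduce that
\begin{equation}\label{e-double}
\int_{4\rho\leq\abs z<8\rho}\abs p^2e^{-\Phi_\tau}\leq8^{2n-2}\int_{\abs z<\rho}\abs p^2e^{-\Phi_\tau}.
\end{equation}

Let $0<a\leq1$ be a constant to be chosen. Let $W$ be the space of CR sections over $D$ of the form
\[
u=s^k\sum_{\tau\in\frac\pi\rho\mathbb Z,\ \abs\tau\leq a\sigma k}p_\tau(z)e^{i\tau w},\qquad\deg p_\tau\leq k\rho^2/2.
\]
Then $\dim W\geq ca\sigma k^n$. We have $e^{i\tau w}=e^{i\tau\theta-\tau\varphi}$, and the functions $e^{i\tau\theta}$ are orthogonal both on $\abs\theta<\rho$ and on $\abs\theta<2\rho$. Parseval's formula and \eqref{e-double} thus give
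\[
\norm u_{L^2(D)}\leq C\norm u_{L^2(D')},\qquad\norm{Tu}_{L^2(D)}\leq Ca\sigma k\norm u_{L^2(D)},
\]
with $C$ independent of $a$. Fix $\chi\in C^\infty_0(D)$ equal to $1$ on $D'$. The map $u\mapsto v=\chi u$ is injective on $W$. Since $\ddbar_bv=u\,\ddbar_b\chi$ and $Tv=\chi Tu+(T\chi)u$, we get
\[
(P_0v\,|\,v)=k^{-1}\norm{\ddbar_bv}^2+k^{-2}\norm{Tv}^2\leq C(k^{-1}+a^2\sigma^2)\norm v^2.
\]
Choose $a$ with $Ca^2\leq\frac12$. For $k$ large the right side is at most $\sigma^2\norm v^2$, so the min-max principle gives $N_0(\sigma)\geq\dim W$.
\end{proof}

\section{An upper bound for $N_1(\lambda)$}\label{s-upper}

Choose a unitary connection on $T^{*0,1}X$, independent of $k$. Together with the connection on $L$, it induces a unitary connection $\nabla$ on $T^{*0,1}X\otimes L^k$. Let $\nabla'$, $\nabla''$ and $\nabla_H$ be the restrictions of $\nabla$ to $T^{1,0}X$, $T^{0,1}X$ and $HX$, so that $\abs{\nabla_Hf}^2=\abs{\nabla'f}^2+\abs{\nabla''f}^2$. Normal frames are parallel along $T$, so $\nabla_T-T$ is a bundle map independent of $k$.

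Let $U_1,\ldots,U_{n-1}$ be a local orthonormal frame of $T^{1,0}X$, and let $(e_j)$ be dual to $(\ol U_j)$. Write $\iota_l$ for the adjoint of $e_l\wedge$. The endomorphism
\[M=\sum_{j,l}M^\phi(U_l,\ol U_j)\,e_j\wedge\iota_l\]
of $T^{*0,1}X$ is Hermitian and has the same eigenvalues as $M^\phi$.

\begin{lem}\label{l-bochner}
Let $f\in\Omega^{0,1}(X,L^k)$, $\norm f=1$, and $\mathcal E=1+\norm{\nabla_Hf}+\norm{\nabla_Tf}$. Then
\begin{align}
\norm{\nabla''f}^2+k(Mf\,|\,f)&\leq(\Box^{(1)}_{b,k}f\,|\,f)+C_\eps\mathcal E,\label{e-b1}\\
\norm{\nabla'f}^2&\leq\norm{\nabla''f}^2+(n-1)k+C_\eps\mathcal E.\label{e-b2}
\end{align}
\end{lem}

\begin{proof}
Write $\nabla_j=\nabla_{U_j}$ and $\nabla_{\ol j}=\nabla_{\ol U_j}$. Let $\equiv$ denote equality modulo operators $a_0+\sum_ia_i\nabla_{V_i}$ in which the bundle maps $a_i$ and the vector fields $V_i$ are independent of $k$. By \eqref{e-M},
\[[\nabla_l,\nabla_{\ol j}]\equiv kM^\phi(U_l,\ol U_j).\]
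Up to bundle maps independent of $k$, the adjoint of $\nabla_{\ol j}$ is $-\nabla_j$, the operator $\ddbar_b$ is $\sum_je_j\wedge\nabla_{\ol j}$, and $\ddbar_b^{\,*}$ is $-\sum_l\iota_l\nabla_l$. Using $\iota_l(e_j\wedge)+(e_j\wedge)\iota_l=\delta_{j,l}$, we obtain
\begin{align*}
\Box^{(1)}_{b,k}&\equiv-\sum_j\nabla_j\nabla_{\ol j}+\sum_{j,l}e_j\wedge\iota_l\,[\nabla_l,\nabla_{\ol j}]\equiv(\nabla'')^*\nabla''+kM,\\
(\nabla')^*\nabla'&\equiv-\sum_j\nabla_{\ol j}\nabla_j\equiv(\nabla'')^*\nabla''+k\operatorname{tr}M.
\end{align*}
Apply these identities to $f$ and pair with $f$. The neglected terms contribute at most $C_\eps\mathcal E$, and $\operatorname{tr}M\leq n-1$ by \eqref{e-Sigma}.
\end{proof}

The next lemma bounds the number of orthonormal forms that vary slowly and concentrate on a given set. It is important that its constant $C$ does not depend on $\eps$.

\begin{lem}\label{l-count}
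There is $r_\eps>0$, independent of $k$, with the following property. Let $S\subset X$ be closed and let $r_1,r_2\geq r_\eps$. Let $f_1,\ldots,f_N\in\Omega^{0,1}(X,L^k)$ be orthonormal, and suppose that for every $i$
\[
\int_S\abs{f_i}^2\geq\tfrac12,\qquad\norm{\nabla_Hf_i}\leq r_1,\qquad\norm{\nabla_Tf_i}\leq r_2.
\]
Then $N\leq C\,r_1^{2n-2}\,r_2\vol S$.
\end{lem}

\begin{proof}
Cover $X$ by $\ell$ compact sets, independent of $\eps$, each contained in a canonical chart. Let $K$ be one of them. Choose smooth sections $V_1,\ldots,V_{2n-2}$ of $HX$ over $X$, of length at most $1$, which are orthonormal on $K$. For $y\in\Real^{2n-1}$, put
\[V_y=\sum_{j=1}^{2n-2}y_jV_j+y_{2n-1}T,\]
and let $\Psi_y$ be the time-one flow of $V_y$. Let $(\Gamma_yf)(x)$ be the parallel transport of $f(\Psi_y(x))$ back to $x$ along the flow line.

We have $\Psi_0=\mathrm{id}$. For $x\in K$, the differential of $y\mapsto\Psi_y(x)$ at $y=0$ is an isometry. By compactness there is a ball about $y=0$, independent of $k$, on which:
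\begin{enumerate}
\item[(a)] $\norm{\Gamma_yf}\leq2\norm f$ for all $f$;
\item[(b)] for each $x\in K$, the map $y\mapsto\Psi_y(x)$ is injective with Jacobian at least $\frac12$.
\end{enumerate}
Define $\eta>0$ by $32n^2\ell\eta^2=\frac14$. If $r_\eps$ is large enough, this ball contains the box
\[
\mathcal B=\set{y;\ \abs{y_j}\leq\eta/r_1\text{ for }j\leq2n-2,\ \abs{y_{2n-1}}\leq\eta/r_2}.
\]
Put $Qf=\abs{\mathcal B}^{-1}\int_{\mathcal B}\Gamma_yf\,dy$. Since $\frac d{dt}\Gamma_{ty}f=\Gamma_{ty}\nabla_{V_y}f$, property (a) gives $\norm{\Gamma_yf_i-f_i}\leq2\norm{\nabla_{V_y}f_i}\leq4n\eta$ for $y\in\mathcal B$. Hence
\begin{equation}\label{e-Q1}
\norm{Qf_i-f_i}\leq4n\eta.
\end{equation}
For $x\in K$ and every $f$, the Cauchy--Schwarz inequality and (b) give
\[
\abs{Qf(x)}^2\leq\abs{\mathcal B}^{-1}\int_{\mathcal B}\abs{f(\Psi_y(x))}^2dy\leq2\abs{\mathcal B}^{-1}\norm f^2.
\]
Apply Bessel's inequality to each of the $n-1$ components of the map $f\mapsto Qf(x)$. We get
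\begin{equation}\label{e-Q2}
\sum_i\abs{Qf_i(x)}^2\leq2n\abs{\mathcal B}^{-1},\qquad x\in K.
\end{equation}
By \eqref{e-Q1} and \eqref{e-Q2},
\[
\sum_i\int_{S\cap K}\abs{f_i}^2\leq4n\abs{\mathcal B}^{-1}\vol S+32n^2\eta^2N.
\]
Summing over the $\ell$ sets $K$ gives $N/2\leq4n\ell\abs{\mathcal B}^{-1}\vol S+N/4$. The lemma follows, since $\abs{\mathcal B}=(2\eta)^{2n-1}r_1^{2-2n}r_2^{-1}$.
\end{proof}

\begin{prop}\label{p-upper}
Fix $\eps$. For $k$ large and all $\lambda\geq k^{-1/2}$,
\[N_1(\lambda)\leq\big(C\eps\lambda+C_\eps\lambda^{2n-1}\big)k^n.\]
\end{prop}

\begin{proof}
Take $N_1(\lambda)$ orthonormal eigenforms of $P_1$ with eigenvalues at most $\lambda^2$, and let $f$ be any one of them. Then $(\Box^{(1)}_{b,k}f\,|\,f)\leq k\lambda^2$ and $\norm{Tf}\leq k\lambda$. Since $k\lambda\geq\sqrt k$, for $k$ large we have
\[\norm{\nabla_Tf}\leq2k\lambda,\qquad\mathcal E\leq\norm{\nabla_Hf}+3k\lambda.\]
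As $M\geq0$, Lemma~\ref{l-bochner} gives
\[\norm{\nabla_Hf}^2\leq(n-1)k+2k\lambda^2+C_\eps(\norm{\nabla_Hf}+k\lambda).\]
Absorbing the term $C_\eps\norm{\nabla_Hf}$ on the left, we find
\begin{equation}\label{e-grad}
\norm{\nabla_Hf}^2\leq k\big(2n-2+4\lambda^2+C_\eps\lambda\big).
\end{equation}
If $\lambda\leq1$, it follows that $\mathcal E\leq C_\eps k\lambda$, and then \eqref{e-b1} gives $(Mf\,|\,f)\leq C_\eps\lambda$. So there is $\lambda_\eps\in(0,1]$, depending only on $\eps$, such that
\begin{equation}\label{e-small}
\norm{\nabla_Hf}^2\leq2nk\quad\text{and}\quad(Mf\,|\,f)\leq\tfrac14\qquad\text{if }\lambda\leq\lambda_\eps.
\end{equation}

Suppose that $\lambda\leq\lambda_\eps$. By \eqref{e-Sigma} and \eqref{e-small}, $\int_{X\setminus\Sigma}\abs f^2\leq\frac12$. Apply Lemma~\ref{l-count} with $S=\Sigma$, $r_1=\sqrt{2nk}$ and $r_2=2k\lambda$. Since $\vol\Sigma\leq C\eps$, we get $N_1(\lambda)\leq C\eps\lambda k^n$.

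Suppose that $\lambda>\lambda_\eps$. By \eqref{e-grad}, we may apply Lemma~\ref{l-count} with $S=X$, $r_1=C_\eps\sqrt k\,\lambda$ and $r_2=2k\lambda$. We get $N_1(\lambda)\leq C_\eps\lambda^{2n-1}k^n$.

In both cases $r_1,r_2\geq r_\eps$ for $k$ large, uniformly in $\lambda$.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{s-proof}

Let $0<\sigma\leq\sigma_0$ and let $k$ be large; in particular, $k^{-1/2}\leq\sigma$. By Proposition~\ref{p-lower},
\[\Tr\Delta_0^{-n}\geq2^{-n}N_0(\sigma)\geq c_1\sigma k^n.\]
An eigenvalue of $P_1$ in $(4^j\sigma^2,4^{j+1}\sigma^2]$ contributes at most $4^{-jn}$ to $\Tr\Delta_1^{-n}$. Hence, by Proposition~\ref{p-upper},
\[
\Tr\Delta_1^{-n}\leq N_1(\sigma)+\sum_{j\geq0}4^{-jn}N_1(2^{j+1}\sigma)\leq\big(C_1\eps\sigma+C_\eps\sigma^{2n-1}\big)k^n.
\]
The series converges because $4^{-jn}2^{j(2n-1)}=2^{-j}$. The constants $c_1$ and $C_1$ are independent of $\eps$ and $\sigma$.

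Choose $\eps$ with $C_1\eps\leq c_1/8$. Since $n\geq2$, we can then choose $\sigma\leq\sigma_0$ with $C_\eps\sigma^{2n-2}\leq c_1/8$. Proposition~\ref{p-trace} now gives
\[
\dim H^0_b(X,L^k)\geq\Big(\frac12-\frac18-\frac18\Big)c_1\sigma k^n=\frac{c_1\sigma}4\,k^n
\]
for all large $k$. This proves Theorem~\ref{main}, and with it Theorem~\ref{t-hsiao}. \qed

\section{An example}\label{s-ex}

Let $E$ and $F$ be Hermitian holomorphic line bundles over a compact complex manifold of dimension $n-1$. Let $X$ be the unit circle bundle of $E^*$, with projection $\pi$, and let $T$ generate the rotation of the fibres. The pull-backs of holomorphic frames of $F$ are rigid frames of $L=\pi^*F$. Their weights satisfy $T\phi=0$, and $M^\phi$ is the pull-back of the curvature of $F$. If this curvature is non-negative everywhere and positive at one point, Theorem~\ref{main} shows that $L$ is big. The curvature of $E$, which determines the Levi form of $X$, is arbitrary. The circle bundles over tori in \cite[Section 9.2]{Hs} are a special case.

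\begin{thebibliography}{99}

\bibitem{BRT}
M.~S.~Baouendi, L.~P.~Rothschild and F.~Treves,
\emph{CR structures with group action and extendability of CR functions},
Invent. Math. \textbf{82} (1985), 359--396.

\bibitem{De}
J.-P.~Demailly,
\emph{Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie},
Ann. Inst. Fourier (Grenoble) \textbf{35} (1985), 189--229.

\bibitem{HHL}
H.~Herrmann, C.-Y.~Hsiao and X.~Li,
\emph{Szeg\H{o} kernels and equivariant embedding theorems for CR manifolds},
arXiv:1710.04910.

\bibitem{Hs}
C.-Y.~Hsiao,
\emph{Existence of CR sections for high power of semi-positive generalized Sasakian CR line bundles over generalized Sasakian CR manifolds},
Ann. Global Anal. Geom. \textbf{47} (2015), 13--62. Numbering refers to arXiv:1204.4810.

\bibitem{HL}
C.-Y.~Hsiao and X.~Li,
\emph{Szeg\H{o} kernel asymptotics and Morse inequalities on CR manifolds with $S^1$ action},
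arXiv:1502.02365.

\bibitem{HLM}
C.-Y.~Hsiao, X.~Li and G.~Marinescu,
\emph{Equivariant Kodaira embedding of CR manifolds with circle action},
arXiv:1603.08872.

\bibitem{HM}
C.-Y.~Hsiao and G.~Marinescu,
\emph{Szeg\"o kernel asymptotics and Morse inequalities on CR manifolds},
Math. Z. \textbf{271} (2012), 509--553.

\bibitem{HZ}
C.-Y.~Hsiao and W.~Zhu,
\emph{Heat kernel asymptotics for Kohn Laplacians on CR manifolds},
J. Funct. Anal. \textbf{284} (2023), no.~2, 109755.

\bibitem{Me}
G.~A.~Mendoza,
\emph{Complex $b$-manifolds},
arXiv:1302.0732.

\bibitem{Si}
B.~Simon,
\emph{Trace ideals and their applications}, second edition,
Math. Surveys Monogr. \textbf{120}, Amer. Math. Soc., Providence, RI, 2005.

\bibitem{Siu}
Y.-T.~Siu,
\emph{A vanishing theorem for semipositive line bundles over non-K\"ahler manifolds},
J. Differential Geom. \textbf{19} (1984), 431--452.

\end{thebibliography}
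\end{document}
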